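\documentclass[a4paper]{amsart}
\usepackage[a4paper,width=16cm,left=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda_{N,s}}
\newcommand{\e}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Sharp existence criteria with the Hardy--Leray potential]
{Sharp existence criteria for the fractional heat operator with the Hardy--Leray potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

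\begin{abstract}
We study non-negative solutions of
\[
\begin{cases}
(\partial_t-\Delta)^s w=\frac{\la}{|x|^{2s}}w+\Phi(w)+f &\text{in }\R^N\times(0,T),\\
w=0&\text{in }\R^N\times(-\infty,0],
\end{cases}
\]
where $0<s<1$, $N>2s$ and $\la>0$. The nonlinearity $\Phi$ is any continuous non-decreasing function vanishing only at $0$. Let $\La$ be the optimal Hardy--Leray constant, and let $p_+$ and $F$ be the critical exponents of Abdellaoui, Siclari and Primo. We prove the following.
\begin{itemize}
\item Non-trivial local solutions exist for some $f\ge0$ if and only if $\la\le\La$ and $\int_1^\infty\Phi(u)L(u)u^{-1-p_+}du<\infty$. Here $L=1$ if $\la<\La$, while $L(u)=1+\log u$ if $\la=\La$.
\item Non-trivial global solutions that do not tend to infinity exist for some $f\ge0$ if and only if, in addition, $\int_0^1\Phi(u)u^{-1-F}du<\infty$.
\item For $\Phi(u)=u^p$ this settles the open cases $p=p_+$ and $\la=\La$. We also characterize the admissible data up to a factor depending only on $p$, and find the order of the lifespan.
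\end{itemize}
The proofs rest on an inversion formula for the linear operator and on matching upper and lower bounds for its kernel.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide when the problem
\begin{equation}\label{P}
\begin{cases}
H^sw=\dfrac{\la}{|x|^{2s}}w+\Phi(w)+f &\text{in }S_T:=\R^N\times(0,T),\\
w=0&\text{in }\R^N\times(-\infty,0],
\end{cases}
\end{equation}
has a non-negative solution, locally or globally in time. Here $H^s=(\partial_t-\Delta)^s$, $s\in(0,1)$, $N>2s$, $\la>0$, $0<T\le\infty$, and $f$ is a non-negative function or measure. Throughout, $\Phi:[0,\infty)\to[0,\infty)$ is continuous and non-decreasing, with $\Phi(0)=0$ and $\Phi>0$ on $(0,\infty)$. The model case is $\Phi(u)=u^p$ with $p>1$.

The extension and regularity theory of $H^s$ was developed in \cite{NS,ST}, and the behaviour of solutions at the pole of a Hardy potential was studied in \cite{FPS}. Recent Liouville-type results for $H^sw=w^p$ can be found in \cite{GOX,SWWY}. We first recall what is known about critical exponents.

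For $u_t-\Delta u=u^p$, Fujita \cite{F} discovered that $1+\frac2N$ separates blow-up of all positive solutions from global existence for small data. Sugitani \cite{Su} treated fractional diffusion. For more general nonlinearities, under structural hypotheses such as convexity, the exponent is replaced by an integral test at $u=0$; see \cite{KST,LS}. For $H^s$ without potential the Fujita exponent is $1+\frac{2s}{N+2-2s}$, by work of Taliaferro \cite{T} and of Ferreira and de Pablo \cite{FdP}.

A Hardy potential makes positive solutions unbounded at the origin, and rules them out altogether when its coefficient is too large \cite{BG}. This produces a second exponent, above which even local solutions disappear. See \cite{APP} for the heat operator and \cite{AMPP,APP2} for $\partial_t+(-\Delta)^s$. In the fractional case the singularity is described by
\[
\Upsilon(a):=2^{2s}\frac{\Gamma(\frac{a+2s}2)\Gamma(\frac{N-a}2)}{\Gamma(\frac a2)\Gamma(\frac{N-2s-a}2)},
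\qquad \La:=\Upsilon\Big(\frac{N-2s}2\Big).
\]
The number $\La$ is the best constant in the Hardy--Leray inequality for $(-\Delta)^s$ \cite{He}, and $\Upsilon$ is an increasing homeomorphism of $(0,\frac{N-2s}2]$ onto $(0,\La]$ \cite[Lemma 3.2]{FLS}. For $0<\la\le\La$ put
\[
\mu:=\Upsilon^{-1}(\la),\qquad p_+:=1+\frac{2s}{\mu},\qquad F:=1+\frac{2s}{N+2-2s-\mu}.
\]

The work closest to ours is that of Abdellaoui, Siclari and Primo \cite{ASP}, who identified these exponents for \eqref{P} with $\Phi(u)=u^p$, $N\ge2$ and $\la<\La$. They obtained non-existence of energy supersolutions for $p>p_+$, blow-up of a weighted norm for $p\le F$, and global solutions for a class of small data when $F<p<p_+$. Among the problems left open in \cite[Section 7]{ASP} are the case $p=p_+$, the case $\la=\La$, and the inversion of $H^s-\la|x|^{-2s}$. We are not aware of later progress on them.

We solve these three problems, and we locate both thresholds within the class of all nonlinearities $\Phi$. Let $L\equiv1$ if $\la<\La$ and $L(u)=1+\log u$ if $\la=\La$. Consider the conditions
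\begin{align}
&\int_1^\infty\frac{\Phi(u)}{u^{1+p_+}}L(u)\,du<\infty,\label{Ainf}\\
&\int_0^1\frac{\Phi(u)}{u^{1+F}}\,du<\infty,\label{A0}\\
&\int_1^\infty\Big(\frac u{\Phi(u)}\Big)^{1/s}\frac{du}u<\infty.\label{Os}
\end{align}
Supersolutions are understood in the integral sense and are only required to be finite almost everywhere. This class contains the non-negative supersolutions of both kinds used in \cite{ASP}. We prove the following.
\begin{itemize}
\item \emph{Local solutions.} If $\la>\La$, or if $\la\le\La$ and \eqref{Ainf} fails, there is no non-trivial supersolution in any $S_T$. Otherwise every bounded $f$ has a local solution (Theorems \ref{th:non} and \ref{th:ex}).
\item \emph{Global solutions.} Let $\la\le\La$ and assume \eqref{Ainf}. If \eqref{A0} holds, small bounded data with compact support have global solutions that decay. If \eqref{A0} fails, every non-trivial global supersolution tends to infinity, and under the Osgood-type condition \eqref{Os} there is none (Theorems \ref{th:blow} and \ref{th:ex}).
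\item \emph{Powers.} For $\Phi(u)=u^p$ and all $0<\la\le\La$, non-trivial local solutions exist exactly when $p<p_+$, and global ones exactly when $F<p<p_+$. For $p\le F$ we find the order of the lifespan, or of its logarithm if $p=F$ (Theorem \ref{th:power}). Theorem \ref{th:data} characterizes the admissible data up to a constant factor.
\item \emph{The linear operator.} For $0<\la\le\La$ the inverse of $H^s-\la|x|^{-2s}$ has a kernel satisfying
\[
G_\la(x,y,t)\asymp\Big(1+\frac t{|x||y|}\Big)^{\mu}\,t^{s-1-\frac N2}e^{-\frac{|x-y|^2}{4t}}
\]
for all $x,y\in\R^N$ and $t>0$ (Theorem \ref{th:kernel}).
\end{itemize}
For example, if $\Phi(u)=u^{p_+}(\log u)^{-b}$ for large $u$, local solutions exist exactly for $b>1$ when $\la<\La$, and exactly for $b>2$ when $\la=\La$. The additional logarithm is analogous to the weight in Atkinson's oscillation criterion \cite{At}.

We do not use the extension problem. The kernel $G_\la$ is a perturbation series, as in the work of Bogdan, Grzywny, Jakubowski and Pilarczyk \cite{BGJP} on $\partial_t+(-\Delta)^s-\la|x|^{-2s}$; see \cite{IKO} and its references for kernel bounds when $s=1$. The classical time change of the Brownian bridge turns $G_\la/G_0$ into the solution of a stationary problem with constant drift, which we estimate by barriers. A related link between bridges and drifts was used for $s=1$ in \cite{BDS}. The criterion on the data has the form found by Brezis and Cabr\'e \cite{BC} and by Kalton and Verbitsky \cite{KV}, and we prove its necessity by the method of Grigor'yan and Verbitsky \cite{GV}.

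Section \ref{s:pre} introduces the notion of solution, and Section \ref{s:inv} inverts the linear operator. Section \ref{s:comp} contains a comparison principle and the criterion on the data. Section \ref{s:loc} gives pointwise estimates for potentials and supersolutions. The main theorems are proved in Section \ref{s:main}, and Section \ref{s:open} lists what remains open.

\section{Preliminaries}\label{s:pre}

\subsection{Functional setting}
We write $V(x)=|x|^{-2s}$, $B_r=\{x\in\R^N:|x|<r\}$ and $g_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. Positive constants $c,C$ may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. For $0<\la\le\La$ we set
\[
\kappa:=N-2s-2\mu\ge0,\qquad \gamma:=N+2-2s-\mu=2+\kappa+\mu .
\]
Thus $\kappa=0$ exactly when $\la=\La$, and $F=1+2s/\gamma<p_+$.

A \emph{datum} is a non-negative $\sigma$-finite Borel measure $f$ on $\R^N\times[0,\infty)$. Functions are identified with densities. The inverse of $H^s$ is
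\[
J_sf(x,t):=\int G_0(x,y,t-\tau)\,df(y,\tau),\qquad G_0(x,y,t):=\frac{t^{s-1}}{\Gamma(s)}g_t(x-y),
\]
see \cite{ST,T}. All our space-time kernels are defined to be $0$ for $t\le0$. We put $\Phi(\infty)=\sup\Phi$.

\begin{definition}\label{def}
A measurable function $w:S_T\to[0,\infty]$, finite a.e., is a \emph{supersolution} of \eqref{P} if
\begin{equation}\label{super}
w\ge J_s\big(\la Vw+\Phi(w)+f\big)\quad\text{a.e. in }S_T.
\end{equation}
It is a \emph{solution} if equality holds a.e., \emph{global} if $T=\infty$, and \emph{non-trivial} if it is not a.e. zero.
\end{definition}

After setting $w=\infty$ on a suitable null set, we always assume that a supersolution is Borel and satisfies \eqref{super} at every point.

\subsection{Properties of the operator $J_s$}
For $\beta>0$ the function $\zeta\mapsto\beta/(\beta+\zeta^s)$ is completely monotone, equals $1$ at $0$ and vanishes at infinity. It is therefore the Laplace transform of a probability measure $m_\beta$ on $(0,\infty)$. Let $P_\beta$ denote convolution in $\R^{N+1}$ with $g_t(x)\,dx\,m_\beta(dt)$. Comparing Laplace transforms gives $\sum_{k\ge1}m_\beta^{*k}=\beta t^{s-1}dt/\Gamma(s)$. In particular $m_\beta$ is absolutely continuous, and $\int_{(0,t)}(t-\tau)^{s-1}m_\beta(d\tau)\le t^{s-1}$ for a.e. $t>0$. By Fatou's lemma the last inequality holds for every $t>0$. Hence, at every point,
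\begin{equation}\label{res}
P_\beta1=1,\qquad \sum_{k\ge1}P_\beta^k\phi=\beta J_s\phi,\qquad P_\beta J_sf\le J_sf
\end{equation}
for Borel functions $\phi\ge0$ and data $f$.

The very weak supersolutions of \cite{ASP} satisfy \eqref{super} by definition. The next lemma shows that non-negative energy supersolutions do too. Recall that $\operatorname{Dom}(H^s)$ consists of the $w\in L^2(\R^{N+1})$ with $|i\theta+|\xi|^2|^{s/2}\widehat w\in L^2$, and that $H^s$ maps this space to its dual through the multiplier $(i\theta+|\xi|^2)^s$.

\begin{lemma}
Let $0\le w\in\operatorname{Dom}(H^s)$ and let $h\ge0$ be measurable. If $\langle H^sw,\phi\rangle\ge\iint h\phi$ for all $0\le\phi\in C_c^\infty(\R^{N+1})$, then $w\ge J_sh$ a.e.
\end{lemma}

\begin{proof}
Let $0\le\psi\in C_c^\infty$ and $\phi=P_1^*\psi$, where $P_1^*$ is the adjoint of $P_1$. Then $\phi$ is smooth and non-negative, and it belongs to $W^{1,2}(\R^{N+1})$, which embeds in $\operatorname{Dom}(H^s)$. Cutting off $\phi$ and using Fatou's lemma, we get
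\[
\iint h\phi\le\langle H^sw,\phi\rangle=\iint(w-P_1w)\psi .
\]
The equality holds because the symbol of $P_1$ is $(1+(i\theta+|\xi|^2)^s)^{-1}$. Thus $w\ge P_1h+P_1w$ a.e. We iterate and use \eqref{res}.
\end{proof}

We also need the Riesz and Bessel kernels
\[
I(z)=\frac1{\Gamma(s)}\int_0^\infty u^{s-1}g_u(z)\,du=c|z|^{2s-N},\qquad
\cB(z)=\frac1{\Gamma(s)}\int_0^\infty u^{s-1}e^{-u}g_u(z)\,du,
\]
and the Riesz composition formula \cite{La}, in the form
\begin{equation}\label{riesz}
I*|\cdot|^{-a-2s}=\Upsilon(a)^{-1}|\cdot|^{-a},\qquad 0<a\le\tfrac{N-2s}2 .
\end{equation}

\section{An inversion formula for the operator $H^s-\la|x|^{-2s}$}\label{s:inv}

Let $G^{(0)}=G_0$ and
\[
G^{(k+1)}(x,y,t)=\int_0^t\!\!\int_{\R^N}G_0(x,z,t-\tau)V(z)G^{(k)}(z,y,\tau)\,dz\,d\tau .
\]
Define
\[
G_\la:=\sum_{k\ge0}\la^kG^{(k)},\qquad Kf(x,t):=\int G_\la(x,y,t-\tau)\,df(y,\tau).
\]
Tonelli's theorem and iteration give
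\begin{equation}\label{minimal}
Kf=J_s(\la VKf+f),\qquad\text{and}\qquad w\ge J_s(\la Vw+f),\ w\ge0\ \Longrightarrow\ w\ge Kf .
\end{equation}
So $Kf$ is the minimal non-negative solution of $H^sw-\la Vw=f$.

For $b\in\R^N$ let
\[
R_b\phi(y):=\frac1{\Gamma(s)}\int_0^\infty\!\!\int_{\R^N}u^{s-1}g_u(z-y-ub)\phi(z)\,dz\,du,
\qquad \Psi_b:=\sum_{k\ge0}(\la R_bV)^k1 .
\]
Here $V$ acts by multiplication, and $R_b$ is the operator $(-\Delta-b\cdot\nabla)^{-s}$.

\begin{proposition}\label{pr:red}
For all $\la>0$, $x,y\in\R^N$ and $t>0$ we have $G_\la(x,y,t)=G_0(x,y,t)\,\Psi_{x/t}(y)$.
\end{proposition}

\begin{proof}
Let $Y$ be the Brownian bridge, for the generator $\Delta$, from $y$ at time $0$ to $x$ at time $t$. With $t_0=0$ and $t_{k+1}=t$,
\[
G^{(k)}(x,y,t)=\frac{g_t(x-y)}{\Gamma(s)^{k+1}}\int_{0<t_1<\dots<t_k<t}\ \prod_{i=0}^k(t_{i+1}-t_i)^{s-1}\;\mathbb E\prod_{i=1}^kV(Y_{t_i})\,dt_1\cdots dt_k .
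\]
Let $X$ be the diffusion with generator $\Delta+\frac xt\cdot\nabla$ started at $y$. Substitute $t_i=u_i/d_i$, where $d_i=1+u_i/t$ and $0=u_0<u_1<\dots<u_k<\infty$. The Gaussian vectors $(Y_{t_i})_i$ and $(X_{u_i}/d_i)_i$ have the same mean and covariance. Moreover,
\[
t_{i+1}-t_i=\frac{u_{i+1}-u_i}{d_id_{i+1}}\ \ (i<k),\qquad t-t_k=\frac t{d_k},\qquad dt_i=\frac{du_i}{d_i^2},\qquad V\Big(\frac z{d_i}\Big)=d_i^{2s}V(z).
\]
Each $d_i$ with $1\le i\le k$ thus appears with total exponent $2(1-s)-2+2s=0$. By the Markov property,
\[
\frac{G^{(k)}(x,y,t)}{G_0(x,y,t)}=\int_{0<u_1<\dots<u_k}\ \prod_{i=1}^{k}\frac{(u_i-u_{i-1})^{s-1}}{\Gamma(s)}\;\mathbb E\prod_{i=1}^kV(X_{u_i})\,du=(R_{x/t}V)^k1(y).\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:psi}
Let $0<\la\le\La$ and $|\omega|=1$. Then $\Psi_{2\omega}(y)\asymp1+|y|^{-\mu}$ for $y\ne0$, with constants depending only on $N,s,\la$.
\end{proposition}

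\begin{proof}
Write $\Psi=\Psi_{2\omega}$, $R=R_{2\omega}$, $E(y)=e^{\omega\cdot y}$ and $h(y)=|y|^{-\mu}$. Since $g_u(z-2u\omega)=e^{\omega\cdot z-u}g_u(z)$, we have $R\phi=E^{-1}\cB*(E\phi)$. Therefore
\[
U:=E\Psi=\sum_{k\ge0}\cT^kE,\qquad\text{where }\cT\phi:=\la\cB*(V\phi).
\]
The kernel of $R$ is $r(z-y)$, where $r=E\cB$, and
\begin{equation}\label{rbound}
r(z)\le C(1+|z|^{2s-N}).
\end{equation}
For $|z|\le1$ this follows from $\cB\le I$. For $|z|>1$ we use that $g_u(z-2u\omega)$ is bounded for $u\le\frac14$, and is at most $u^{-N/2}$ for $u>\frac14$.

\emph{Step 1: the far part of the potential is small.} Let $M\ge1$. Outside $B_M$ we have $V(z)\le\min\{M^{-2s},M^{-s/2}|z|^{-3s/2}\}$. For $u\ge1$ and $m\in\R^N$,
\[
\int g_u(z-m)|z|^{-3s/2}dz\le C(1+|m|)^{-3s/2}.
\]
Indeed, the integral is bounded, and $g_u(z-m)\le C|m|^{-N}$ when $|z|<|m|/2$. With $a=-y\cdot\omega/2$ we have $|y+2u\omega|\ge|u-a|$, so
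\[
R(V\chi_{B_M^c})(y)\le CM^{-2s}+CM^{-s/2}\int_1^\infty u^{s-1}(1+|u-a|)^{-3s/2}du\le CM^{-s/2}.
\]
In the last step we bounded the integrand by $u^{-1-s/2}+(1+|u-a|)^{-1-s/2}$. Put $\cT_0\phi=\cT(\chi_{B_M}\phi)$ and $\cT_\infty\phi=\cT(\chi_{B_M^c}\phi)$. We fix $M$ so large that $\cT_\infty E\le E/2$. Then $U_\infty:=\sum_{k\ge0}\cT_\infty^kE\le2E$.

\emph{Step 2: upper bound.} By \eqref{riesz}, $h=\cT h+q$ with $q=\la(I-\cB)*(Vh)$. Iterating gives $\sum_k\cT^kq\le h$. The function $q$ is positive and lower semicontinuous, so $q\ge c$ in $B_M$. Hence $\sum_k\cT^k\chi_{B_M}\le Ch$.

Expand $(\cT_0+\cT_\infty)^k$, and sort the products either by their rightmost or by their leftmost factor $\cT_0$. This yields two identities:
\[
U=U_\infty+\sum_{k\ge0}\cT^k\cT_0U_\infty,\qquad U=\sum_{k\ge0}\cT_\infty^k(E+\cT_0U).
\]
Since $\cT_0U_\infty\le2e^M\cT\chi_{B_M}$, the first gives $U\le2E+Ch$. In particular $\Psi\le Ch$ in $B_M$. By \eqref{rbound}, \eqref{riesz} and $\mu+2s<N$,
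\[
E^{-1}\cT_0U(y)=\la R(\chi_{B_M}V\Psi)(y)\le C\int_{B_M}(1+|z-y|^{2s-N})|z|^{-\mu-2s}dz\le C(1+h(y)).
\]
As $\cT_\infty(Eh)\le\cT_\infty E$, the second identity now gives $U\le CE(1+h)$.

\emph{Step 3: lower bound.} Since $\Psi\ge1$, it suffices to show that $U\ge ch$ in $B_1$. Let $\delta=\min\{1,\mu/2\}$, $\beta=\mu-\delta/2$ and $h_a=|\cdot|^{-a}\chi_{B_1}$. From $1-e^{-u}\le u^{\delta/2}$ we get $I-\cB\le C|\cdot|^{2s+\delta-N}$. Also $|z|^{-a}-h_a(z)\le|z|^{\delta-a}$. Hence, for $a\in[\beta,\mu]$,
\[
\cB*(Vh_a)\ge I*|\cdot|^{-a-2s}-I*|\cdot|^{\delta-a-2s}-C|\cdot|^{2s+\delta-N}*|\cdot|^{-a-2s}.
\]
The last two convolutions are multiples of $|y|^{\delta-a}$. Their coefficients are bounded uniformly in $a$, because $a-\delta\ge\mu/4$ and $a+2s\le\mu+2s<N$. Thus
\[
\cB*(Vh_a)(y)\ge\Upsilon(a)^{-1}|y|^{-a}-C|y|^{-\beta+\delta/2},\qquad0<|y|<1,\quad a\in[\beta,\mu].
\]
Fix $a_0\in(\beta,\mu)$ and let $\eta=\Upsilon(a_0)/\Upsilon(\beta)-1>0$. For $a\in[a_0,\mu)$ set $\phi=h_a+h_\beta$ and $\mathcal S=\frac{\Upsilon(a)}\la\cT$. In $B_1\setminus\{0\}$,
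\[
\mathcal S\phi\ge\phi+\eta|y|^{-\beta}-C|y|^{-\beta+\delta/2}\ge\phi-C_1,
\]
with $C_1$ independent of $a$. Since $\phi=0$ outside $B_1$, we have $\phi\le\mathcal S\phi+eC_1E$ in $\R^N\setminus\{0\}$. Iterating and using $\Upsilon(a)\le\la$, we obtain $\phi\le\mathcal S^n\phi+eC_1U$.

Now $\phi\le2|y|^{-(N-2s)/2}$, so \eqref{riesz} gives $\mathcal S^n\phi\le2(\Upsilon(a)/\La)^n|y|^{-(N-2s)/2}$. This tends to $0$, because $\Upsilon(a)<\la\le\La$. Therefore $|y|^{-a}\le eC_1U$ in $B_1\setminus\{0\}$, and we let $a\uparrow\mu$.
\end{proof}

\begin{theorem}\label{th:kernel}
If $0<\la\le\La$, then for all $x,y\in\R^N$ and $t>0$,
\begin{equation}\label{kernel}
G_\la(x,y,t)\asymp\Big(1+\frac t{|x||y|}\Big)^\mu G_0(x,y,t),
\end{equation}
with constants depending only on $N,s,\la$. If $\la>\La$, then $G_\la(x,y,t)=\infty$ for all $x,y$ and all $t>0$.
\end{theorem}

\begin{proof}
By scaling, $\Psi_b(y)=\Psi_{b/\rho}(\rho y)$ for $\rho>0$. For $x,y\ne0$ we take $\rho=|x|/2t$ and apply Propositions \ref{pr:red} and \ref{pr:psi}. If $x=0$, both sides of \eqref{kernel} are infinite, since $R_0V=I*V\equiv\infty$. The same holds for $y=0$, because $G^{(1)}$ is symmetric in $x$ and $y$.

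If $\la>\Lambda:=\La$, then $\la^k\ge(\la-\Lambda)k\Lambda^{k-1}$. Hence
\[
G_\la(x,y,t)\ge(\la-\Lambda)\int_0^t\!\!\int_{\R^N} G_\Lambda(x,z,t-\tau)V(z)G_\Lambda(z,y,\tau)\,dz\,d\tau .
\]
By \eqref{kernel}, for each $\tau$ the integrand is at least $c|z|^{-N}$ near $z=0$.
\end{proof}

We shall often use the following consequence of \eqref{kernel}: for each $A>0$,
\begin{equation}\label{LB}
G_\la(x,y,t)\ge c_A\,t^{-1-\kappa/2}|x|^{-\mu}|y|^{-\mu}\qquad\text{if }|x|,|y|\le A\sqrt t .
\end{equation}

\section{A comparison principle}\label{s:comp}

\subsection{Comparison of potentials}
For $J_s$ the following statement is the classical domination principle for resolvents, see \cite{Me}. We include its short proof.

\begin{proposition}\label{pr:dom}
Let $v=Kf$ be finite a.e. in $S_T$, and let $\phi:S_T\to[0,\infty)$ be Borel. If $K\phi\le v<\infty$ on $\{\phi>0\}$, then $K\phi\le v$ everywhere in $S_T$.
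\end{proposition}

\begin{proof}
We extend $\phi$ by zero. Suppose first that $J_s\phi\le u:=J_s\tilde f$ on $\{\phi>0\}$ for some datum $\tilde f$. We claim that this inequality holds everywhere. Given $\e,\beta>0$, put $\psi=\min\{\phi,\beta\e\}$, $\zeta_0=0$ and $\zeta_{n+1}=\psi/\beta+P_\beta\zeta_n$. By \eqref{res}, $\zeta_n\uparrow\psi/\beta+J_s\psi$, so $\zeta_n\le u+\e$ on $\{\phi>0\}$. On $\{\phi=0\}$ we have $\zeta_{n+1}=P_\beta\zeta_n$, and $P_\beta(u+\e)\le u+\e$. By induction $\zeta_n\le u+\e$ everywhere. Letting $n\to\infty$, $\beta\to\infty$ and $\e\to0$ proves the claim.

Now let $z_0=0$ and $z_{n+1}=J_s\phi+J_s(\la Vz_n)$, so that $z_n\uparrow K\phi$. Assume that $z_n\le v$ in $S_T$, and put $\tilde f=f+\la V(v-z_n)\chi_{S_T}$. By \eqref{minimal}, $v=J_s\tilde f+J_s(\la Vz_n)$ in $S_T$. On $\{\phi>0\}$ we have $z_{n+1}\le v<\infty$, and hence $J_s\phi\le J_s\tilde f$. By the claim this holds everywhere, and so $z_{n+1}\le v$ in $S_T$.
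\end{proof}

\subsection{An existence criterion}
By \eqref{minimal}, every supersolution of \eqref{P} satisfies
\begin{equation}\label{Kform}
w\ge K(\Phi(w)+f)\quad\text{in }S_T.
\end{equation}
Set $w_0=0$ and $w_{n+1}=K(\Phi(w_n)+f)$. This sequence increases to a function $w_f$ with values in $[0,\infty]$, and
\[
w_f=K(\Phi(w_f)+f)=J_s(\la Vw_f+\Phi(w_f)+f).
\]
By induction $w_f$ lies below every non-negative $w$ satisfying \eqref{Kform}. So if such a $w$ is finite a.e. in $S_T$, then $w_f$ is a solution in $S_T$, and it is the minimal one. We define the \emph{lifespan}
\[
T^*(f):=\sup\{T\ge0:\ w_f<\infty\text{ a.e. in }S_T\}.
\]
Blow-up is complete: $w_f(x,t)=\infty$ for every $x$ when $t>T^*(f)$. Indeed, $w_f=\infty$ on a subset of $S_t$ of positive measure, and $w_f\ge J_s(\la Vw_f)$.

For $p>1$ let $\Theta_f(T)$ be the least $\Theta\ge0$ such that
\[
K\big((Kf)^p\big)\le\Theta\,Kf<\infty\quad\text{a.e. in }S_T,
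\]
with $\Theta_f(T)=\infty$ if there is none. By Theorem \ref{th:kernel}, this quantity can be computed, up to constants, from an explicit kernel.

\begin{theorem}\label{th:data}
Let $0<\la\le\La$, $\Phi(u)=u^p$ with $p>1$, $0<T\le\infty$, and let $f$ be any datum.
\begin{enumerate}
\item[(i)] If \eqref{P} has a supersolution, then $\Theta_f(T)\le\frac1{p-1}$.
\item[(ii)] If $\Theta_f(T)\le\frac{(p-1)^{p-1}}{p^p}$, then \eqref{P} has a solution with $Kf\le w\le\frac p{p-1}Kf$ a.e.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v=Kf$. Under the hypothesis of (ii), the function $\frac p{p-1}v$ satisfies \eqref{Kform} a.e., and (ii) follows.

For (i) we follow \cite{GV}. We have $w\ge v+K(w^p)$. If $v(x,t)=0$, then $f$ vanishes before time $t$, so $K(v^p)(x,t)=0$. It is therefore enough to bound $k:=K(v^p)/v$ on $\Omega:=\{v>0,\ w<\infty\}$. Note that $v=v\chi_\Omega$ a.e. in $S_T$.

For $a>0$, Proposition \ref{pr:dom} with the datum $af$ gives $K(v^p\chi_{\Omega\cap\{k\le a\}})\le av$. Hence $K(v^p\chi_{\Omega\cap\{k>a\}})\ge(k-a)_+v$ on $\Omega$. Let $\psi\in C^1[0,\infty)$ be non-negative and non-decreasing. Writing $\psi(k)=\psi(0)+\int_0^\infty\psi'(a)\chi_{\{k>a\}}da$, we obtain
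\[
K\big(v^p\psi(k)\chi_\Omega\big)\ge v\int_0^k\psi(a)\,da\quad\text{on }\Omega .
\]
Let $y_0=1$ and $y_{n+1}(a)=1+\int_0^ay_n^p$. By induction, $w\ge v\,y_n(k)$ on $\Omega$. So at each point of $\Omega$ the increasing sequence $y_n$ is bounded on $[0,k]$. Its limit solves $y'=y^p$, $y(0)=1$ on that interval, which forces $k<\frac1{p-1}$.
\end{proof}

\section{Local behaviour of potentials and supersolutions}\label{s:loc}

In this section $0<\la\le\La$. For a Borel function $Q\ge0$ on $S_\infty$ define
\[
\cN_T(Q):=\int_0^T\rho^{-1-\kappa/2}\int_{|z|<\sqrt\rho}|z|^{-2\mu}Q(z,\rho)\,dz\,d\rho .
\]
The next estimate plays the role of a $3G$ inequality. Its proof needs the same Gaussian factor on both sides of \eqref{kernel}.

\begin{proposition}\label{pr:3G}
Let $Q(z,\sigma)$ be radial in $z$, and non-increasing in $|z|$ and in $\sigma$. Then, for every datum $f$,
\[
K(Q\,Kf)\le C\,\cN_T(Q)\,Kf\quad\text{in }S_T,
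\]
where $C$ depends only on $N,s,\la$.
\end{proposition}

\begin{proof}
By Tonelli's theorem it suffices to show, for $x,y\ne0$ and $0\le\tau<t<T$, that
\begin{equation}\label{3G}
\int_\tau^t\!\!\int_{\R^N}\frac{G_\la(x,z,a)G_\la(z,y,b)}{G_\la(x,y,a+b)}Q(z,\sigma)\,dz\,d\sigma\le C\cN_T(Q),
\end{equation}
where $a=t-\sigma$ and $b=\sigma-\tau$. Put $\theta=\frac{ab}{a+b}$ and $m=\frac{bx+ay}{a+b}$. With $G_0$ in place of $G_\la$, the quotient equals $\theta^{s-1}g_\theta(z-m)/\Gamma(s)$. The weights in \eqref{kernel} contribute the $\mu$-th power of
\[
D:=\frac{(|x||z|+a)(|y||z|+b)}{|z|^2(|x||y|+a+b)}\le1+\frac{b|x|+a|y|}{|z|(|x||y|+a+b)}+\frac\theta{|z|^2}.
\]
We have
\[
b|x|+a|y|\le(a+b)|m|+2\sqrt{ab|x||y|},\qquad |x||y|+a+b\ge2\sqrt{|x||y|(a+b)}.
\]
It follows that
\[
D\le1+\frac{|m|+\sqrt\theta}{|z|}+\frac\theta{|z|^2}\le2\Big(1+\frac{|z-m|}{\sqrt\theta}\Big)\Big(1+\frac{\sqrt\theta}{|z|}\Big)^2 .
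\]
Let $\rho=\min\{a,b\}$, so that $\theta\le\rho\le2\theta$ and $\rho\le\sigma$. The integrand in \eqref{3G} is then at most
\[
C\rho^{s-1}g_{2\theta}(z-m)\big(1+\sqrt\rho/|z|\big)^{2\mu}Q(z,\rho).
\]
Its integral over $|z|<\sqrt\rho$ is at most $C\rho^{-1-\kappa/2}\int_{|z|<\sqrt\rho}|z|^{-2\mu}Q(z,\rho)\,dz$. Its integral over $|z|\ge\sqrt\rho$ is at most $C\rho^{s-1}Q(\sqrt\rho\,e_1,\rho)$, which obeys the same bound by monotonicity. Finally we integrate in $\sigma$, separately on the two halves of $(\tau,t)$.
\end{proof}

We apply this with $Q$ a non-decreasing function of
\[
W(x,t):=(1+t)^{-\gamma/2}\Big(1+\frac{\sqrt{1+t}}{|x|}\Big)^\mu .
\]
Since $\gamma>\mu$, the function $W$ is non-increasing in $|x|$ and in $t$.

\begin{lemma}\label{le:W}
\begin{enumerate}
\item[(i)] $K1(x,t)\le Ct^s(1+\sqrt t/|x|)^\mu$. If $f$ is bounded and has compact support, then $Kf\le C_fW$.
\item[(ii)] The non-increasing function $n(\ell):=\cN_\infty(\chi_{\{W>\ell\}})$ satisfies
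\[
n(\ell)\le C\ell^{1-F}\quad(0<\ell\le1),\qquad n(\ell)\le C\ell^{1-p_+}L(\ell)\quad(\ell\ge1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{kernel},
\begin{equation}\label{UB}
G_\la(x,y,t)\le C(1+\sqrt t/|x|)^\mu(1+\sqrt t/|y|)^\mu\,t^{s-1}g_t(x-y).
\end{equation}
Since $\int(1+\sqrt t/|y|)^\mu g_t(x-y)\,dy\le C$, the first bound follows. Let $f$ be supported in $B_R\times[0,R^2]$. For $t\le2R^2$ we use the bound on $K1$. For $t>2R^2$ and $(y,\tau)$ in the support, \eqref{UB} gives $G_\la(x,y,t-\tau)\le Ct^{-\gamma/2}(1+\sqrt t/|x|)^\mu|y|^{-\mu}$, and we integrate.

(ii) For $|z|<\sqrt\rho$ we have
\begin{equation}\label{Win}
W(z,\rho)\le2^\mu(1+\rho)^{-(\gamma-\mu)/2}|z|^{-\mu}.
\end{equation}
Let $\nu=\frac{\gamma-\mu}{2\mu}>0$. Since $N-2\mu=\kappa+2s$, for every $\rho_0>0$ we get
\[
n(\ell)\le C\int_0^{\rho_0}\rho^{s-1}d\rho+C\int_{\rho_0}^\infty\rho^{-1-\kappa/2}\big(\ell^{-1/\mu}(1+\rho)^{-\nu}\big)^{\kappa+2s}d\rho .
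\]
If $\ell\le1$, take $\rho_0=\ell^{-2/\gamma}$ and replace $1+\rho$ by $\rho$. As $\ell^{-1/\mu}\rho_0^{-\nu}=\sqrt{\rho_0}$, the result is $C\rho_0^s=C\ell^{1-F}$. If $\ell\ge1$, take $\rho_0=\ell^{-2/\mu}$, so that $\rho_0^s=\ell^{1-p_+}$. The second term is then at most $C\rho_0^s$ if $\kappa>0$, and at most $C\rho_0^s(1+|\log\rho_0|)$ if $\kappa=0$.
\end{proof}

The last lemma of this section says that a lower bound on a large enough cylinder doubles and spreads. It is what allows us to assume no convexity or growth condition on $\Phi$. Put
\[
\cP(t_0):=\{(x,t):t>t_0,\ |x|^2\le t-t_0\}.
\]

\begin{lemma}\label{le:spread}
There is $C_*=C_*(N,s)$ such that the following holds with $\varrho(u):=(C_*u/\Phi(u))^{1/(2s)}$. Let $w$ be a supersolution with $w\ge u>0$ on $B_r\times(t_0-r^2,t_0]\subset S_T$. If $r\ge\varrho(u)$, then $w\ge2u$ on $\cP(t_0)\cap S_T$.
\end{lemma}

\begin{proof}
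For $k\ge0$ let $\mathcal C_k=B_{(k+1)r}\times(t_0+(k-1)r^2,t_0+kr^2]$. Suppose that $w\ge u$ on $\mathcal C_k\cap S_T$, and let $(x,t)\in\mathcal C_{k+1}\cap S_T$. The set $B_{(k+1)r}$ contains a ball of radius $r$ whose points lie within $3r$ of $x$. For $\tau\in(t_0+(k-1)r^2,t_0+(k-\frac12)r^2)$ we have $r^2/2<t-\tau<2r^2$. Integrating over this ball and these times,
\[
w(x,t)\ge J_s\Phi(w)(x,t)\ge c(N,s)\,r^{2s}\Phi(u)\ge2u,
\]
provided $C_*=2/c(N,s)$. By induction $w\ge2u$ on $S_T\cap\bigcup_{k\ge1}\mathcal C_k$, and this union contains $\cP(t_0)$.
\end{proof}

\section{Non-existence, blow-up and Fujita-type behaviour}\label{s:main}

\subsection{A non-existence result}

\begin{theorem}\label{th:non}
Suppose that \eqref{P} has a non-trivial supersolution for some $T>0$ and some datum $f$, possibly zero. Then $\la\le\La$ and \eqref{Ainf} holds.
\end{theorem}

\begin{proof}
We have $w\ge K\Phi(w)$. For some $t_1<T$, $\Phi(w)$ is positive on a bounded subset of $S_{t_1}$ of positive measure. If $\la>\La$, Theorem \ref{th:kernel} gives $w=\infty$ for $t>t_1$, which is impossible. So $\la\le\La$.

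Let $M(\tau)=\int_{B_1}|y|^{-\mu}\Phi(w(y,\tau))\,dy$. For each $T'<T$, the function $w$ is finite at some point later than $T'$, so $M\in L^1(0,T')$ by \eqref{LB}. Choose a Lebesgue point $t_0\in(t_1,T)$ of $M$, and $r_0\in(0,1]$ with $t_0-r_0^2>t_1$. Put
\[
r_j=2^{-j}r_0,\qquad D_j=B_{r_j}\times(t_0-r_j^2,t_0],\qquad A_j=B_{r_j}\times(t_0-r_j^2,t_0-r_j^2/2).
\]
The sets $S_{t_1},A_0,A_1,\dots$ are disjoint. If $i<j$, $(x,t)\in D_j$ and $(y,\tau)\in A_i$, then $r_i^2/4<t-\tau<r_i^2$. So by \eqref{LB} there are $b_0,c>0$, independent of $j$, such that
\begin{equation}\label{sumloc}
w(x,t)\ge|x|^{-\mu}\Big(b_0+\sum_{i<j}I_i\Big)\ \text{ on }D_j,\qquad I_i:=c\,r_i^{-2-\kappa}\iint_{A_i}|y|^{-\mu}\Phi(w).
\end{equation}
In particular every $I_i$ is finite. Define
\[
Z(u):=\Phi(u)u^{-p_+}\quad\text{if }\kappa>0,\qquad Z(u):=\int_u^\infty\Phi(\xi)\xi^{-1-p_+}d\xi\quad\text{if }\kappa=0.
\]
Note that $N-\mu-\kappa=\mu p_+$. There is $c_1>0$, independent of $i$ and $b$, such that
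\begin{equation}\label{gain}
w\ge b|y|^{-\mu}\text{ on }D_i\quad\Longrightarrow\quad I_i\ge c_1b^{p_+}Z(br_i^{-\mu}).
\end{equation}
For $\kappa>0$ this follows from $\Phi(w)\ge\Phi(br_i^{-\mu})$ on $A_i$. For $\kappa=0$ it follows from the substitution $\xi=b|y|^{-\mu}$. Now define recursively
\[
u_j=b_jr_j^{-\mu},\qquad b_{j+1}=b_j+c_1b_j^{p_+}Z(u_j).
\]
By \eqref{sumloc}, \eqref{gain} and induction, $w\ge b_j|x|^{-\mu}\ge u_j$ on $D_j$, and $b_{j+1}-b_j\le I_j$. Also $u_j\to\infty$.

We claim that $b_{j+1}\le Cb_j$ for all $j$. If $\kappa=0$, the choice of $t_0$ gives
\[
b_{j+1}-b_j\le c\,r_j^{-2}\int_{t_0-r_j^2}^{t_0}M(\tau)\,d\tau\le C,
\]
and the claim follows since $b_j\ge b_0$. If $\kappa>0$, then
\[
\frac{b_{j+1}}{b_j}-1=c_1r_j^{2s}\frac{\Phi(u_j)}{u_j}=c_1C_*\Big(\frac{r_j}{\varrho(u_j)}\Big)^{2s}.
\]
If this were unbounded, Lemma \ref{le:spread} would give $w\ge2u_j$ on $\cP(t_0)\cap S_T$ for infinitely many $j$. This is impossible, as $w$ is finite a.e.

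The claim implies
\begin{equation}\label{tele}
c_1\sum_jZ(u_j)=\sum_j\frac{b_{j+1}-b_j}{b_j^{p_+}}\le C\int_{b_0}^\infty\frac{db}{b^{p_+}}<\infty,
\end{equation}
and also $2^\mu\le u_{j+1}/u_j\le C$. On $[u_j,u_{j+1}]$ we have $Z\le CZ(u_{j+1})$ if $\kappa>0$, and $Z\le Z(u_j)$ if $\kappa=0$. Hence $\int_{u_0}^\infty Z(u)\,du/u<\infty$. For $\kappa>0$ this is \eqref{Ainf}. For $\kappa=0$ the integral equals $\int_{u_0}^\infty\Phi(\xi)\xi^{-1-p_+}\log(\xi/u_0)\,d\xi$, and \eqref{Ainf} follows again.
\end{proof}

\subsection{A blow-up result}

\begin{theorem}\label{th:blow}
Let $0<\la\le\La$ and suppose that \eqref{A0} fails. Then every non-trivial global supersolution of \eqref{P} satisfies
\[
\lim_{\tau\to\infty}\ \operatorname*{ess\,inf}_{B_R\times(\tau,\infty)}w=\infty\qquad\text{for every }R>0 .
\]
If \eqref{Os} holds as well, there is no non-trivial global supersolution.
\end{theorem}

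\begin{proof}
Let $w$ be a non-trivial global supersolution. Choose $r_0$ so that $\Phi(w)>0$ on a subset of $B_{r_0}\times(0,r_0^2/2)$ of positive measure. Put $r_j=2^jr_0$ and $D_j=B_{r_j}\times(r_j^2,2r_j^2]$. By \eqref{LB},
\[
G_\la(x,y,t-\tau)\ge c\,r_j^{-\gamma}|y|^{-\mu}\quad\text{for }(x,t)\in D_j,\ (y,\tau)\in B_{r_j}\times(0,r_j^2/2].
\]
The last cylinder contains the disjoint sets $B_{r_0}\times(0,r_0^2/2),D_0,\dots,D_{j-1}$. Since $N+2-\mu=\gamma F$, induction in $w\ge K\Phi(w)$ gives $w\ge u_j$ on $D_j$, where
\[
u_j=b_jr_j^{-\gamma},\qquad b_{j+1}=b_j+c_1r_j^{\gamma F}\Phi(u_j)=b_j+c_1b_j^F\,\frac{\Phi(u_j)}{u_j^F},
\]
for suitable constants $b_0,c_1>0$.

We claim that $r_j\ge\varrho(u)$ for some $j$ and some $u\in(0,u_j]$. Suppose not. Then $u_j\to0$, because $r_j\to\infty$. Moreover $b_{j+1}/b_j=1+c_1r_j^{2s}\Phi(u_j)/u_j\le1+c_1C_*$. As in \eqref{tele}, it follows that $\sum_j\Phi(u_j)u_j^{-F}<\infty$. Since $u_{j+1}\ge2^{-\gamma}u_j$ and $u_j\to0$, the intervals $[2^{-\gamma}u_j,u_j]$ cover $(0,u_0]$. By the monotonicity of $\Phi$,
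\[
\int_0^{u_0}\Phi(u)u^{-1-F}du\le C\sum_j\Phi(u_j)u_j^{-F}<\infty,
\]
contrary to the hypothesis. This proves the claim.

By Lemma \ref{le:spread}, $w\ge2u$ on $\cP(t_0)$ with $t_0=2r_j^2$. For $k\ge1$ let $\rho_k=\varrho(2^ku)$ and $t_k=t_{k-1}+2\rho_k^2$. The set $\cP(t_{k-1})$ contains $B_{\rho_k}\times(t_k-\rho_k^2,t_k]$. Repeated use of the lemma gives $w\ge2^{k+1}u$ on $\cP(t_k)$, which proves the first assertion. Finally,
\[
\rho_k^2\le C\int_{2^{k-1}u}^{2^ku}\Big(\frac\xi{\Phi(\xi)}\Big)^{1/s}\frac{d\xi}\xi .
\]
Under \eqref{Os} the times $t_k$ therefore have a finite limit $t_\infty$. Then $w=\infty$ on $\cP(t_\infty)$, a contradiction.
\end{proof}

\subsection{Existence of solutions}

\begin{theorem}\label{th:ex}
Let $0<\la\le\La$, assume \eqref{Ainf}, and let $f\ge0$ be bounded.
\begin{enumerate}
\item[(i)] Problem \eqref{P} has a solution for some $T>0$.
\item[(ii)] Suppose also that \eqref{A0} holds and that $f$ has compact support. Then, for small $\e>0$, problem \eqref{P} with datum $\e f$ has a global solution satisfying $\e Kf\le w\le2\e Kf\le C\e W$.
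\end{enumerate}
\end{theorem}

\begin{proof}
In each case we construct an a.e. finite function $\bar w$ satisfying \eqref{Kform}. By monotonicity,
\[
\Phi(u)\le2u\int_u^{2u}\Phi(\xi)\xi^{-2}d\xi .
\]

(i) Let $A=\|f\|_\infty+\Phi(1)$ and $\bar w=2AK1$. By Lemma \ref{le:W}(i), $\bar w\le W/2$ in $S_T$ for small $T$. Hence, in $S_T$,
\[
\Phi(\bar w)\le\Phi(1)+Q\bar w,\qquad Q:=2\int_1^\infty\chi_{\{W>\xi\}}\Phi(\xi)\xi^{-2}d\xi .
\]
By Lemma \ref{le:W}(ii) and \eqref{Ainf}, $\cN_\infty(Q)=2\int_1^\infty n(\xi)\Phi(\xi)\xi^{-2}d\xi$ is finite. So $\cN_T(Q)\to0$ as $T\to0$. For small $T$, Proposition \ref{pr:3G} gives $K(Q\bar w)\le\bar w/2$, and then $K(\Phi(\bar w)+f)\le AK1+\bar w/2=\bar w$ in $S_T$.

(ii) Let $\bar w=2\e Kf\le2\e C_fW$. Then $\Phi(\bar w)\le Q\bar w$ with $Q:=2\int_0^{4\e C_fW}\Phi(\xi)\xi^{-2}d\xi$, and
\[
\cN_\infty(Q)=2\int_0^\infty n\Big(\frac\xi{4\e C_f}\Big)\Phi(\xi)\xi^{-2}d\xi .
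\]
When $4\e C_f=1$ this is finite, by Lemma \ref{le:W}(ii), \eqref{Ainf} and \eqref{A0}. By dominated convergence it tends to $0$ with $\e$. For small $\e$, Proposition \ref{pr:3G} gives $K(\Phi(\bar w)+\e f)\le\bar w/2+\e Kf=\bar w$ in $S_\infty$.
\end{proof}

\subsection{The power nonlinearity}

\begin{theorem}\label{th:power}
Let $\Phi(u)=u^p$ with $p>1$.
\begin{enumerate}
\item[(i)] If $\la>\La$, or if $\la\le\La$ and $p\ge p_+$, then \eqref{P} has no non-trivial supersolution, for any $T$ and any datum.
\item[(ii)] If $\la\le\La$ and $p\le F$, then \eqref{P} has no non-trivial global supersolution, for any datum.
\end{enumerate}
Now let $\la\le\La$, and let $f\ge0$ be bounded, compactly supported and not a.e. zero.
\begin{enumerate}
\item[(iii)] If $p\le F$, then $0<T^*(\e f)<\infty$ for every $\e>0$. As $\e\to0$,
\[
T^*(\e f)\asymp\e^{-\frac{2(p-1)}{\gamma(F-p)}}\quad\text{if }p<F,\qquad \log T^*(\e f)\asymp\e^{-(p-1)}\quad\text{if }p=F .
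\]
\item[(iv)] If $F<p<p_+$, there is $\e^*\in(0,\infty)$ such that $T^*(\e f)=\infty$ for $\e<\e^*$, and $0<T^*(\e f)<\infty$ for $\e>\e^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here \eqref{Ainf} means $p<p_+$, \eqref{A0} means $p>F$, and \eqref{Os} always holds. So Theorems \ref{th:non}--\ref{th:ex} and the monotonicity of $w_f$ in $f$ give everything except the finiteness of $\e^*$ and the estimates in (iii). Since $\Theta_{\e f}=\e^{p-1}\Theta_f$ and $\Theta_f(\infty)>0$, Theorem \ref{th:data}(i) shows that $\e^*<\infty$.

Let $p\le F$ and $\delta=s-\frac\gamma2(p-1)=\frac\gamma2(F-p)$. By Theorem \ref{th:data}, the estimates in (iii) follow from
\[
\Theta_f(T)\asymp\int_1^T\sigma^{\delta-1}d\sigma\qquad\text{for large }T .
\]
Let $v=Kf\le C_fW$. Proposition \ref{pr:3G} and \eqref{Win} give
\[
\Theta_f(T)\le C\cN_T(W^{p-1})\le C\int_0^T\rho^{s-1-\frac\mu2(p-1)}(1+\rho)^{-\frac{\gamma-\mu}2(p-1)}d\rho .
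\]
This is the upper bound, because $\mu(p-1)<2s$.

By \eqref{LB} there is $t_0\ge1$ such that $v(z,\sigma)\ge c\sigma^{-\gamma/2}$ for $\sigma\ge t_0$ and $|z|<\sqrt\sigma$. Let $T/2<t<T$ and $\sqrt t/2<|x|<\sqrt t$. Then $v(x,t)\le CT^{-\gamma/2}$, while \eqref{LB} gives
\[
K(v^p)(x,t)\ge cT^{-\gamma/2}\int_{t_0}^{T/4}\sigma^{-\gamma p/2}\int_{|z|<\sqrt\sigma}|z|^{-\mu}dz\,d\sigma=cT^{-\gamma/2}\int_{t_0}^{T/4}\sigma^{\delta-1}d\sigma .
\]
This is the lower bound.
\end{proof}

\begin{remark}
For $F<p<p_+$, the solutions given by Theorem \ref{th:ex}(ii) are also very weak solutions in the sense of \cite{ASP}, because $Vw+w^p\in L^1(S_T)$ for every $T<\infty$. Indeed, for $|x|<1$ we have $w\le C|x|^{-\mu}$ and $\mu p<\mu+2s<N$. For $|x|\ge1$ we have $Vw+w^p\le CKf$, and $Kf\in L^1(S_T)$ by \eqref{UB}.
\end{remark}

\section{Open problems}\label{s:open}

Suppose that \eqref{Ainf} holds while \eqref{A0} and \eqref{Os} both fail. Theorem \ref{th:blow} shows that non-trivial solutions tend to infinity, but we do not determine whether this happens in finite or in infinite time.

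Theorem \ref{th:data} locates the threshold $\e^*$ only up to the factor $(\frac p{p-1})^{p/(p-1)}$, and Theorem \ref{th:power} does not identify the leading constant in the lifespan. The gradient nonlinearities proposed in \cite[Section 7]{ASP} are not treated here. The natural next step for them would be derivative estimates for $G_\la$.

\end{document}
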